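\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\Fun}{{}^{\omega_1}\omega_1}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title{On $\ga$ and $\gd$ at $\omega_1$: no room for an average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved the consistency of $\gb=\gd<\ga$ by adding averages of
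members of MAD families while keeping a scale. We show that this theorem
does not lift to the first uncountable cardinal in the usual setting
$\kappa^{<\kappa}=\kappa$. Under CH, if $\gb(\omega_1)=\gd(\omega_1)$,
or just $\gb(\omega_1)=\cf(\gd(\omega_1))$, then
$\ga(\omega_1)=\gb(\omega_1)$, however large this cardinal is. Under
$\diamondsuit^*$ the equality holds with no assumption on
$\gd(\omega_1)$. The earlier theorems of this kind require
$\gb(\omega_1)=\aleph_2$. The proof runs the averaging argument
backwards.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0\quad Introduction
\medskip

\noindent \S1\quad On sequences with no room for an average
\begin{quote}
[We choose an unbounded increasing sequence in $\Fun$ whose limit terms
are minimal upper bounds. From it we define a small stock of tests, each
of which rejects all but at most two of its terms.]
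\end{quote}

\noindent \S2\quad Averaging along a $\sigma$-ideal
\begin{quote}
[Using CH we give each countable ordinal $\omega$ labels. For an
uncountable set $X$ we average the first $n$ labels of its points. The
averages select tests, and among the points passing these tests the next
label takes every value.]
\end{quote}

\noindent \S3\quad On $\ga(\omega_1)=\gb(\omega_1)$
\begin{quote}
[We build the MAD family and prove the main theorem.]
\end{quote}

\noindent \S4\quad On what remains of the ultrapower
\begin{quote}
[A single ultrapower still destroys every MAD family on $\omega_1$ and
keeps a long scale. So the family of \S3 cannot in general be made
indestructible. We list the cases left open.]
\end{quote}

\section{Introduction}

Let $\kappa$ be an infinite regular cardinal. Two subsets of $\kappa$ of
size $\kappa$ are almost disjoint if their intersection has size
$<\kappa$. A MAD family on $\kappa$ is a maximal almost disjoint family
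with at least $\kappa$ members, and $\ga(\kappa)$ is the least size of
one. The least sizes of an unbounded and of a cofinal subset of
${}^\kappa\kappa$, under eventual domination, are $\gb(\kappa)$ and
$\gd(\kappa)$. Always
$\kappa^+\le\gb(\kappa)\le\cf(\gd(\kappa))$ and
$\gb(\kappa)\le\ga(\kappa)$.

Shelah \cite{Sh700,Sh700a} proved that
$\gb(\omega)=\gd(\omega)<\ga(\omega)$ is consistent. Those papers treat
only $\kappa=\omega$. One would like to know whether the theorem lifts to
uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$, the standard setting
for these cardinals. The first case is the following.

\begin{problem}\label{prob}
Is $\gb(\omega_1)=\gd(\omega_1)<\ga(\omega_1)$ consistent with ZFC + CH?
\end{problem}

For uncountable regular $\kappa$, Blass, Hyttinen and Zhang \cite{BHZ}
proved that $\gd(\kappa)=\kappa^+$ implies $\ga(\kappa)=\kappa^+$.
Raghavan and Shelah \cite{RS} improved this: $\gb(\kappa)=\kappa^+$
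already implies $\ga(\kappa)=\kappa^+$. Recently Pelayo G\'omez
\cite{PG} solved Roitman's problem, showing that $\gd(\omega)=\aleph_1$
implies $\ga(\omega)=\aleph_1$. All three theorems concern the least
possible value $\kappa^+$. For $\kappa=\omega$ this restriction is
necessary, since Shelah's model can have $\gd(\omega)=\aleph_2$.

For larger values a consistency result was expected. Brendle's survey
\cite{Br} reports unpublished work of Raghavan and Shelah on the
consistency of $\gd(\kappa)<\ga(\kappa)$ for uncountable regular
$\kappa$, by Boolean ultrapowers and from large cardinals. We have not
seen that work. We prove that the answer to Problem \ref{prob} is
negative.

\begin{theorem}\label{main}
Assume CH.
\begin{enumerate}
\item If $\gb(\omega_1)=\cf(\gd(\omega_1))$, in particular if
$\gb(\omega_1)=\gd(\omega_1)$, then $\ga(\omega_1)=\gb(\omega_1)$.
\item More generally, let $\mu\ge\cf(\gd(\omega_1))$ be a cardinal, and
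suppose that $\Fun$ contains a sequence of length $\mu$ increasing under
eventual strict domination. Then there is a MAD family on $\omega_1$ of
cardinality $\mu$.
\item If $\diamondsuit^*$ holds, then $\ga(\omega_1)=\gb(\omega_1)$.
\end{enumerate}
\end{theorem}

Thus no countably closed forcing over a model of CH produces
$\gb(\omega_1)=\gd(\omega_1)<\ga(\omega_1)$, whatever large cardinals are
used. We do not settle the problem for $\kappa>\omega_1$ or without CH,
and when $\gb(\omega_1)<\cf(\gd(\omega_1))$ we have only parts (2) and
(3); see \ref{open}.

\bigskip
\centerline{$*\qquad*\qquad*$}
\bigskip

The idea comes from \cite[\S0]{Sh700a}. Let $D$ be a complete
nonprincipal ultrafilter on a measurable cardinal $\theta$. In the
ultrapower of a forcing notion by $D$, a $\theta$-sequence of names has
an average, which inherits whatever almost all of the names satisfy. The
average of $\theta$ members of an almost disjoint family is therefore
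almost disjoint from the whole family. A scale longer than $\theta$
stays cofinal. It too is affected, however: the average of its first
$\theta$ terms lies above all of them and strictly below the next term.

At $\omega$ this side effect is harmless. At $\omega_1$ eventual
domination is well founded, so we can choose an increasing sequence
$\langle e_\alpha\rangle_\alpha$ which leaves no room for such averages.
We then build an almost disjoint family $\langle A_\alpha\rangle_\alpha$
which could fail to be maximal only if there were room. The points of
$A_\alpha$ carry initial segments of $e_\alpha$ as labels. Given an
uncountable $X\subseteq\omega_1$, we average the labels of its points.
No complete ultrafilter is available, but a $\sigma$-ideal suffices: at
each coordinate we take the least value attained on a positive set. The
position of the average relative to the sequence tells us where to look
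for a member of the family meeting $X$.

Several ingredients are borrowed. The well-foundedness is that used by
Galvin and Hajnal \cite{GH}. The labels are a variant of a CH
construction of Sierpi\'nski \cite{Si}. Obtaining almost disjointness by
giving different sets different branches of a tree is familiar, for
example from \cite{Sh935} and \cite{BR}. Assigning in advance to each
member a bound for the sets it has to catch is also done in \cite{PG}.

\begin{notation}
1) From now on $\ga,\gb,\gd$ stand for
$\ga(\omega_1),\gb(\omega_1),\gd(\omega_1)$, and MAD families are on
$\omega_1$. ``Almost all'' means all but countably many.

\noindent 2) For $f,g\in\Fun$, $f<^*g$ means that $f(\xi)<g(\xi)$ for
almost all $\xi$. An upper bound of $F\subseteq\Fun$ is a $g$ such that
$f<^*g$ for every $f\in F$. A scale is a $<^*$-increasing cofinal
sequence.

\noindent 3) $T$ is the set of sequences of countable ordinals of
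countable length, and $\lh(t)$ is the length of $t$. Under CH,
$|T|=\aleph_1$.
\end{notation}

For completeness we recall the easy inequality.

\begin{observation}\label{ba}
$\gb\le\ga$.
\end{observation}

\begin{proof}
Let $\mathcal A$ be almost disjoint with
$\aleph_1\le|\mathcal A|<\gb$, and fix distinct $A_i\in\mathcal A$ for
$i<\omega_1$. Let $g$ be an upper bound of the functions
$i\mapsto\sup(A\cap A_i)$, where $A$ ranges over the other members.
Choose $x_i\in A_i\setminus\bigcup_{j<i}A_j$ with $x_i>g(i)$. Then
$\{x_i:i<\omega_1\}$ is uncountable and has countable intersection with
every member of $\mathcal A$.
\end{proof}

\section{On sequences with no room for an average}

This section is in ZFC.

\begin{observation}\label{wf}
The relation $<^*$ is well founded.
\end{observation}

\begin{proof}
If $f_{n+1}<^*f_n$ for all $n<\omega$, then
$\langle f_n(\xi):n<\omega\rangle$ is a decreasing sequence of ordinals
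for every large enough $\xi<\omega_1$.
\end{proof}

\begin{definition}\label{snug}
A $<^*$-increasing sequence $\bar e=\langle e_\alpha:\alpha<\eta\rangle$
in $\Fun$, with $\eta$ a limit ordinal, is \emph{snug} when:
\begin{enumerate}
\item[(a)] $e_0$ is constantly zero;
\item[(b)] $\bar e$ has no upper bound;
\item[(c)] for each limit $\delta<\eta$, no upper bound of
$\{e_\alpha:\alpha<\delta\}$ is $<^*e_\delta$.
\end{enumerate}
\end{definition}

\begin{claim}\label{exists}
Let $\mu\ge\gb$ be a cardinal, and suppose there is a $<^*$-increasing
sequence $\langle g_\alpha:\alpha<\mu\rangle$. Then there is a snug
sequence whose length has cardinality $\mu$. In particular this holds for
$\mu=\gb$.
\end{claim}

\begin{proof}
Let $e_0$ be zero, and let $e_\alpha=g_\alpha$ for successor
$\alpha<\mu$. For limit $\delta<\mu$, the function $g_\delta$ is an upper
bound of $\{e_\alpha:\alpha<\delta\}$. By \ref{wf} we may choose
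$e_\delta$ to be $<^*$-minimal among those upper bounds which equal
$g_\delta$ or are $<^*g_\delta$. By transitivity, clause (c) holds at
$\delta$, and $e_\delta<^*g_{\delta+1}$.

We continue beyond $\mu$. Fix an unbounded family
$\{u_\zeta:\zeta<\gb\}$. At a limit $\delta\ge\mu$, stop and put
$\eta=\delta$ if $\{e_\alpha:\alpha<\delta\}$ has no upper bound.
Otherwise let $e_\delta$ be a $<^*$-minimal upper bound. Let
$e_{\mu+\zeta+1}$ be an upper bound of $\{e_{\mu+\zeta},u_\zeta\}$.
We stop at the ordinal $\mu+\gb$ at the latest, so $|\eta|=\mu$.

Lastly, an increasing sequence of length $\gb$ can be chosen by
recursion, since every smaller family has an upper bound.
\end{proof}

For the rest of \S1 and in \S2 we fix a snug sequence
$\bar e=\langle e_\alpha:\alpha<\eta\rangle$. Note that
$|\eta|\ge\gb\ge\aleph_2$.

\begin{claim}\label{place}
For every $y\in\Fun$ there is $\delta<\eta$ such that both sets
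\[
\{\xi:y(\xi)\ge e_\delta(\xi)\}\qquad\text{and}\qquad
\{\xi:y(\xi)\le e_{\delta+1}(\xi)\}
\]
are uncountable.
\end{claim}

\begin{proof}
We need $\delta$ with $y\not<^*e_\delta$ and $e_{\delta+1}\not<^*y$.
By \ref{snug}(b) there is a least $\gamma<\eta$ with
$e_\gamma\not<^*y$. Then also $e_{\gamma+1}\not<^*y$.

If $\gamma=0$, then $\delta=0$ works by \ref{snug}(a). If
$\gamma=\delta+1$, then $e_\delta<^*y$, so $\delta$ works. If $\gamma$ is
a limit, then $y$ is an upper bound of $\{e_\alpha:\alpha<\gamma\}$, so
$\delta=\gamma$ works by \ref{snug}(c).
\end{proof}

\begin{definition}\label{test}
A \emph{test} $\bp$ consists of a sequence
$\langle P^\bp_i:i<\omega_1\rangle$ of subsets of $T$ and a set
$w^\bp\subseteq\eta$ of \emph{exceptions}, of one of two forms.
\begin{enumerate}
\item[(I)] For some $\xi<\omega_1$, we have $w^\bp=\emptyset$ and
\[
P^\bp_i=\{t\in T:\lh(t)\le\xi\text{ or }t(\xi)\ge i\}.
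\]
\item[(II)] For some $\delta<\eta$, we have $w^\bp=\{\delta,\delta+1\}$,
and $P^\bp_i$ is the set of $t\in T$ for which there are
$\xi,\xi'\in[i,\lh(t))$ with
\[
t(\xi)\ge e_\delta(\xi)\qquad\text{and}\qquad
t(\xi')\le e_{\delta+1}(\xi').
\]
\end{enumerate}
\end{definition}

\begin{claim}\label{reject}
There are $|\eta|$ tests, and each test $\bp$ satisfies:
\begin{enumerate}
\item[(a)] $i\le j$ implies $P^\bp_j\subseteq P^\bp_i$;
\item[(b)] for every $\beta\in\eta\setminus w^\bp$ there is $j<\omega_1$
such that no initial segment of $e_\beta$ of length $\ge j$ belongs to
$P^\bp_j$.
\end{enumerate}
\end{claim}

\begin{proof}
Only (b) needs an argument. For form (I), take $j$ greater than both
$\xi$ and $e_\beta(\xi)$. For form (II) and $\beta<\delta$, take $j$ such
that $e_\beta(\xi)<e_\delta(\xi)$ for all $\xi\ge j$. For form (II) and
$\beta>\delta+1$, take $j$ such that $e_\beta(\xi)>e_{\delta+1}(\xi)$ for
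all $\xi\ge j$.
\end{proof}

\section{Averaging along a $\sigma$-ideal}

\begin{definition}
Let $1\le n<\omega$. We write members of $T^n$ as
$\bar t=\langle t_m:m<n\rangle$.

\noindent 1) For $m<n$ and $\xi,v<\omega_1$ let
\[
[m,\xi,v]=\{\bar t\in T^n:\xi<\lh(t_m)\text{ and }t_m(\xi)=v\}.
\]
Let $\Sigma_n$ be the $\sigma$-algebra on $T^n$ generated by these sets.

\noindent 2) A function $G:T^n\to T$ is \emph{simple} if its range is
countable and each of its fibres is in $\Sigma_n$.

\noindent 3) For a test $\bp$, $m<n$ and $i<\omega_1$ let
$U(m,\bp,i)=\{\bar t\in T^n:t_m\in P^\bp_i\}$. This set decreases with
$i$. It need not belong to $\Sigma_n$.
\end{definition}

The next claim is the averaging step. If $J$ is a maximal ideal, the
function $y$ in its proof is the usual limit of the $m$-th coordinate
along the dual ultrafilter.

\begin{claim}\label{one}
Let $J$ be a proper $\sigma$-ideal of $\Sigma_n$ and let $m<n$. There is
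a test $\bp$ such that for every $i<\omega_1$ the set $U(m,\bp,i)$
includes a member of $\Sigma_n\setminus J$.
\end{claim}

\begin{proof}
\underline{Case 1}: For some $\xi$ we have $[m,\xi,v]\in J$ for all
$v<\omega_1$.

Let $\bp$ be the test of form (I) given by $\xi$. Then
\[
U(m,\bp,i)=T^n\setminus\bigcup_{v<i}[m,\xi,v].
\]
This is the complement of a member of $J$, so it is in
$\Sigma_n\setminus J$.
\smallskip

\noindent\underline{Case 2}: Otherwise.

Define the average $y\in\Fun$ by
\[
y(\xi)=\min\{v:[m,\xi,v]\notin J\}.
\]
Take $\delta$ for $y$ as in \ref{place}, and let $\bp$ be the test of
form (II) given by $\delta$. Given $i$, choose $\xi,\xi'$ with
$i\le\xi<\xi'$, $y(\xi)\ge e_\delta(\xi)$ and
$y(\xi')\le e_{\delta+1}(\xi')$. Let
\[
Q=[m,\xi',y(\xi')]\setminus\bigcup_{v<y(\xi)}[m,\xi,v].
\]
We have removed countably many members of $J$ from a set not in $J$, so
$Q\in\Sigma_n\setminus J$. If $\bar t\in Q$, then $\xi<\xi'<\lh(t_m)$
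and
\[
t_m(\xi)\ge y(\xi)\ge e_\delta(\xi),\qquad
t_m(\xi')=y(\xi')\le e_{\delta+1}(\xi').
\]
Hence $Q\subseteq U(m,\bp,i)$.
\end{proof}

\begin{claim}\label{many}
Let $J$ be a proper $\sigma$-ideal of $\Sigma_n$. There are tests
$\bp_0,\dots,\bp_{n-1}$ such that for every $i<\omega_1$ the set
$\bigcap_{m<n}U(m,\bp_m,i)$ includes a member of $\Sigma_n\setminus J$.
\end{claim}

\begin{proof}
We choose proper $\sigma$-ideals $J_0=J,J_1,\dots,J_n$ of $\Sigma_n$
together with the tests. Given $J_m$ with $m<n$, let $\bp_m$ be as in
\ref{one} for $J_m$ and $m$. Let $J_{m+1}$ consist of the $R\in\Sigma_n$
such that for some $i<\omega_1$:
\begin{enumerate}
\item[$(*)_{R,i}$] every $Q\in\Sigma_n$ with
$Q\subseteq R\cap U(m,\bp_m,i)$ belongs to $J_m$.
\end{enumerate}
Then $J_{m+1}$ is a proper $\sigma$-ideal.

[Why? It contains $\emptyset$ and is downward closed in $\Sigma_n$. By
the choice of $\bp_m$ it does not contain $T^n$. Suppose $(*)_{R_k,i_k}$
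holds for each $k<\omega$, and put $R=\bigcup_kR_k$ and $i=\sup_ki_k$.
Let $Q\in\Sigma_n$ with $Q\subseteq R\cap U(m,\bp_m,i)$. Then
$Q\cap R_k\subseteq R_k\cap U(m,\bp_m,i_k)$, so $Q\cap R_k\in J_m$ for
each $k$. Hence $Q\in J_m$, and $(*)_{R,i}$ holds.]

Now fix $i$. Start with $Q_n=T^n\notin J_n$. Given
$Q_{m+1}\in\Sigma_n\setminus J_{m+1}$, the failure of $(*)_{Q_{m+1},i}$
gives $Q_m\in\Sigma_n\setminus J_m$ with
$Q_m\subseteq Q_{m+1}\cap U(m,\bp_m,i)$. The set $Q_0$ is as required.
\end{proof}

We now choose the labels. With constant functions in place of simple
ones, the next claim is essentially Sierpi\'nski's. Allowing simple
functions makes the $n$-th label sufficiently independent of the earlier
ones.

\begin{claim}\label{labels}
Assume CH. There are functions $\pi_n:\omega_1\to T$ for $n<\omega$ such
that, writing $\bar\pi_n(x)=\langle\pi_m(x):m<n\rangle$:
\begin{enumerate}
\item[(a)] $\pi_0$ is a bijection;
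\item[(b)] for every uncountable $X\subseteq\omega_1$ there is $n\ge1$
such that for every simple $G:T^n\to T$, the set
$\{x\in X:\pi_n(x)=G(\bar\pi_n(x))\}$ is uncountable.
\end{enumerate}
\end{claim}

\begin{proof}
By CH we have $\aleph_1^{\aleph_0}=\aleph_1$. So each $\Sigma_n$, having
$\aleph_1$ generators, has size $\aleph_1$, and there are $\aleph_1$
simple functions on $T^n$. Hence we can list all sequences
$\langle G_n:1\le n<\omega\rangle$, with $G_n$ simple on $T^n$, as
\[
\langle G^\zeta_n:1\le n<\omega\rangle\qquad(\zeta<\omega_1).
\]
Let $\pi_0$ be any bijection. For $x<\omega_1$ let
$\langle\zeta(x,n):1\le n<\omega\rangle$ list the ordinals $\le x$,
possibly with repetitions. By recursion on $n\ge1$ put
\[
\pi_n(x)=G_n^{\zeta(x,n)}(\bar\pi_n(x)).
\]

Suppose (b) fails for $X$. For each $n\ge1$ choose a simple $G_n$ such
that $X_n=\{x\in X:\pi_n(x)=G_n(\bar\pi_n(x))\}$ is countable. Let
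$\zeta$ be an index of the sequence $\langle G_n\rangle_n$. If $x\in X$
and $x\ge\zeta$, then $\zeta=\zeta(x,n)$ for some $n$, and so $x\in X_n$.
Thus $X$ is countable, a contradiction.
\end{proof}

\begin{conclusion}\label{full}
Assume CH and let the $\pi_n$ be as in \ref{labels}. For every
uncountable $X\subseteq\omega_1$ there are $n\ge1$ and tests
$\bp_0,\dots,\bp_{n-1}$ such that for all $i<\omega_1$ and $s\in T$ the
set
\[
\{x\in X:\pi_n(x)=s\text{ and }\pi_m(x)\in P^{\bp_m}_i
\text{ for all }m<n\}
\]
is uncountable.
\end{conclusion}

\begin{proof}
Take $n$ for $X$ as in \ref{labels}(b). Call $Q\in\Sigma_n$ \emph{thin}
if for some $s\in T$ only countably many $x\in X$ satisfy both
$\bar\pi_n(x)\in Q$ and $\pi_n(x)=s$. Let $J$ be the $\sigma$-ideal of
those members of $\Sigma_n$ which are covered by countably many thin
sets. Then $J$ is proper.

[Why? Suppose $T^n=\bigcup_{k<\omega}Q_k$, where $Q_k$ is thin as
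witnessed by $s_k$. Let $G(\bar t)=s_k$ for the least $k$ with
$\bar t\in Q_k$. This function is simple. If $x\in X$ and
$\pi_n(x)=G(\bar\pi_n(x))$, then $\bar\pi_n(x)\in Q_k$ and
$\pi_n(x)=s_k$ for some $k$. There are only countably many such $x$,
contrary to the choice of $n$.]

Take tests for $J$ as in \ref{many}. For each $i$, the set
$\bigcap_{m<n}U(m,\bp_m,i)$ includes a member of $\Sigma_n$ which is not
in $J$, hence is not thin. This gives the conclusion for every $s$.
\end{proof}

\section{On $\ga(\omega_1)=\gb(\omega_1)$}

A member of our family will contain only countably many points with any
given label. The following principle tells it how far to look for them.

\begin{definition}
For a cardinal $\mu$, let $\oplus_\mu$ be the statement: for every
sequence $\langle b_\alpha:\alpha<\mu\rangle$ in $\Fun$ there is a
sequence $\langle f_\alpha:\alpha<\mu\rangle$ in $\Fun$ such that for
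every $h:T\to\omega_1$, for some $\alpha<\mu$, the set
\[
\{i<\omega_1:h(b_\alpha\rest i)<f_\alpha(i)\}
\]
is uncountable.
\end{definition}

We use $\diamondsuit^*$ in the following standard form. There are
countable sets $L_i\subseteq T$ for $i<\omega_1$ such that for every
$b\in\Fun$ the set $\{i:b\rest i\in L_i\}$ includes a club.

\begin{claim}\label{guess}
Assume CH. Then $\oplus_\mu$ holds in each of the following cases:
\begin{enumerate}
\item $\mu\ge\cf(\gd)$;
\item $\mu\ge\gb$ and $\diamondsuit^*$ holds.
\end{enumerate}
\end{claim}

\begin{proof}
1) As $|T|=\aleph_1$, there is a family $\mathcal D$ of $\gd$ functions
from $T$ to $\omega_1$ such that for every $h:T\to\omega_1$, some
$d\in\mathcal D$ satisfies $h(t)\le d(t)$ for almost all $t$. Write
$\mathcal D=\bigcup_{\alpha<\mu}\mathcal D_\alpha$ with
$|\mathcal D_\alpha|<\gd$. The functions
$i\mapsto d(b_\alpha\rest i)+1$, for $d\in\mathcal D_\alpha$, are too few
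to be cofinal. So there is $f_\alpha$ such that for every
$d\in\mathcal D_\alpha$ we have $d(b_\alpha\rest i)<f_\alpha(i)$ for
uncountably many $i$.

Given $h$, choose $d\in\mathcal D$ as above and $\alpha$ with
$d\in\mathcal D_\alpha$. The sequences $b_\alpha\rest i$ are distinct, so
$h(b_\alpha\rest i)\le d(b_\alpha\rest i)$ for almost all $i$. Hence
$\alpha$ is as required.

2) Cummings and Shelah \cite{CS} proved that $\gb$ is unchanged if
eventual domination is replaced by domination on a club. That is, there
is $F\subseteq\Fun$ of size $\gb$ such that for every $g\in\Fun$, for
some $f\in F$, the set $\{i:g(i)\le f(i)\}$ is stationary. Let
$\langle f_\alpha:\alpha<\mu\rangle$ list $F$. Given $h$, put
$g(i)=\sup\{h(t)+1:t\in L_i\}$, and choose $\alpha$ with
$\{i:g(i)\le f_\alpha(i)\}$ stationary. Uncountably many $i$ in this set
satisfy $b_\alpha\rest i\in L_i$, and for these
$h(b_\alpha\rest i)<f_\alpha(i)$.
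\end{proof}

\begin{claim}\label{mad}
Assume:
\begin{enumerate}
\item[(a)] CH;
\item[(b)] $\bar e=\langle e_\alpha:\alpha<\eta\rangle$ is snug and
$|\eta|=\mu$;
\item[(c)] $\oplus_\mu$.
\end{enumerate}
Then there is a MAD family of cardinality $\mu$.
\end{claim}

\begin{proof}
Fix the $\pi_n$ from \ref{labels}. A \emph{task} is a finite sequence
$\bar\bp=\langle\bp_m:m<n\rangle$ of tests, possibly empty. There are
$\mu$ tasks. Partition $\eta$ into sets $S_{\bar\bp}$ of size $\mu$, one
for each task. For $\alpha\in S_{\bar\bp}$ let $n(\alpha)$ be the length
of $\bar\bp$.

For the empty task and $\alpha\in S_{\langle\rangle}$ let
$f_\alpha(i)=\pi_0^{-1}(e_\alpha\rest i)+1$. For every other task, apply
$\oplus_\mu$ to $\langle e_\alpha:\alpha\in S_{\bar\bp}\rangle$ to get
$\langle f_\alpha:\alpha\in S_{\bar\bp}\rangle$ such that:
\begin{enumerate}
\item[$\boxtimes_1$] for every $h:T\to\omega_1$ there is
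$\alpha\in S_{\bar\bp}$ with $h(e_\alpha\rest i)<f_\alpha(i)$ for
uncountably many $i$.
\end{enumerate}

We define $A_\alpha\subseteq\omega_1$ by recursion on $n(\alpha)$. For a
task $\bar\bp=\langle\bp_m:m<n\rangle$ let
\[
B_{\bar\bp}=\bigcup\{A_\beta:\text{for some }m<n,\
\beta\in w^{\bp_m}\text{ and }n(\beta)=m\}.
\]
This is a union of at most $2n$ sets which are already defined. For
$\alpha\in S_{\bar\bp}$ and $i<\omega_1$, let $A_{\alpha,i}$ be the set
of $x\in\omega_1\setminus B_{\bar\bp}$ such that
\[
x<f_\alpha(i),\qquad \pi_n(x)=e_\alpha\rest i,\qquad
\pi_m(x)\in P^{\bp_m}_i\ \text{ for all }m<n.
\]
Put $A_\alpha=\bigcup_{i<\omega_1}A_{\alpha,i}$.

\begin{enumerate}
\item[$\boxtimes_2$] Let $\alpha\in S_{\bar\bp}$, $n=n(\alpha)$ and
$j<\omega_1$. For almost all $x\in A_\alpha$, the label $\pi_n(x)$ is an
initial segment of $e_\alpha$ of length $\ge j$, and
$\pi_m(x)\in P^{\bp_m}_j$ for all $m<n$.
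\end{enumerate}
[Why? Each $A_{\alpha,i}$ is countable, so almost all $x\in A_\alpha$
lie in some $A_{\alpha,i}$ with $i\ge j$. Now use \ref{reject}(a).]

\begin{enumerate}
\item[$\boxtimes_3$] If $\alpha\ne\beta$, then $A_\alpha\cap A_\beta$ is
countable.
\end{enumerate}
[Why? Suppose first that $n(\alpha)=n(\beta)=n$. Choose $j$ with
$e_\alpha\rest j\ne e_\beta\rest j$. By $\boxtimes_2$, the label
$\pi_n(x)$ extends $e_\alpha\rest j$ for almost all $x\in A_\alpha$, and
it extends $e_\beta\rest j$ for almost all $x\in A_\beta$.

So we may assume $n(\beta)=m<n(\alpha)$ and $\alpha\in S_{\bar\bp}$.
If $\beta\in w^{\bp_m}$, then $A_\beta\subseteq B_{\bar\bp}$, and the two
sets are disjoint. Otherwise take $j$ for $\bp_m$ and $\beta$ as in
\ref{reject}(b). By $\boxtimes_2$ for $\alpha$, almost all
$x\in A_\alpha$ have $\pi_m(x)\in P^{\bp_m}_j$. By $\boxtimes_2$ for
$\beta$, for almost all $x\in A_\beta$ the label $\pi_m(x)$ is an initial
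segment of $e_\beta$ of length $\ge j$, and so is not in $P^{\bp_m}_j$.]

\begin{enumerate}
\item[$\boxtimes_4$] For every uncountable $X\subseteq\omega_1$ there is
$\alpha<\eta$ such that $X\cap A_\alpha$ is uncountable.
\end{enumerate}
[Why? Take $n\ge1$ and $\bar\bp=\langle\bp_m:m<n\rangle$ for $X$ as in
\ref{full}. If $X\cap B_{\bar\bp}$ is uncountable we are done, since
$B_{\bar\bp}$ is a finite union of sets $A_\beta$. So assume it is
countable. By \ref{full}, for each $s\in T$ we can choose
$h(s)\in X\setminus B_{\bar\bp}$ such that
\[
\pi_n(h(s))=s\qquad\text{and}\qquad
\pi_m(h(s))\in P^{\bp_m}_{\lh(s)}\ \text{ for all }m<n.
\]
The first condition shows that $h$ is one-to-one. By $\boxtimes_1$ there
is $\alpha\in S_{\bar\bp}$ with $h(e_\alpha\rest i)<f_\alpha(i)$ for
uncountably many $i$. For each such $i$ we have
$h(e_\alpha\rest i)\in X\cap A_{\alpha,i}$, and these points are
distinct.]
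\smallskip

Let $\mathcal A$ be the family of those $A_\alpha$ which are uncountable.
By $\boxtimes_3$ it is almost disjoint, and by $\boxtimes_4$ it is
maximal. For $\alpha\in S_{\langle\rangle}$ the set
$A_\alpha=\pi_0^{-1}\{e_\alpha\rest i:i<\omega_1\}$ is uncountable. Hence
$|\mathcal A|=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (2), note that $\mu\ge\cf(\gd)\ge\gb$. So \ref{exists} gives a snug
sequence whose length has cardinality $\mu$, and \ref{guess}(1) gives
$\oplus_\mu$. Apply \ref{mad}.

For (1) and (3) let $\mu=\gb$. Again \ref{exists} applies, and
$\oplus_\mu$ holds by \ref{guess}(1) and \ref{guess}(2) respectively.
So $\ga\le\gb$ by \ref{mad}, and equality follows from \ref{ba}.
\end{proof}

\begin{conclusion}
If CH holds and $\gd\le\aleph_3$, then $\ga=\gb$.
\end{conclusion}

\begin{proof}
If $\gb=\aleph_2$, use the theorem of \cite{RS} quoted in \S0. Otherwise
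$\gb=\gd=\aleph_3$, and \ref{main}(1) applies.
\end{proof}

\section{On what remains of the ultrapower}

The MAD family on $\omega$ constructed in \cite{PG} stays maximal in
every extension in which the ground model is dominating. Theorem
\ref{main} cannot be strengthened in this way, because one step of
Shelah's construction does work at $\omega_1$. The next claim is the
argument of \cite[\S0]{Sh700a}, transferred to $\omega_1$. Under CH, a
forcing notion as in clause (b) exists by \cite{CS}.

\begin{claim}\label{ultra}
Assume CH and:
\begin{enumerate}
\item[(a)] $D$ is a $\theta$-complete nonprincipal ultrafilter on a
measurable cardinal $\theta$, and $\mu>\theta$ is regular;
\item[(b)] $\bbP$ is countably closed, satisfies the $\aleph_2$-c.c., and
forces that $\langle\dot g_\alpha:\alpha<\mu\rangle$ is a scale in
$\Fun$.
\end{enumerate}
Then $\bbP_1=\bbP^\theta/D$ is countably closed, satisfies the
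$\aleph_2$-c.c., and has $\bbP$ as a complete subforcing. In
$V^{\bbP_1}$ the given sequence is still a scale, and no MAD family of
$V^{\bbP}$ is maximal.
\end{claim}

\begin{proof}
We use \L o\'s's theorem for $\mathbb L_{\theta,\theta}$. Countable
closure and the chain condition are expressible in this logic. So is the
maximality of a given antichain of size $\le\aleph_1$. This proves the
first sentence.

A name for a member of $\Fun$, or for a subset of $\omega_1$, is given by
$\aleph_1$ maximal antichains of size $\le\aleph_1$ and a pattern of
values. There are at most $2^{\aleph_1}<\theta$ patterns. Hence any
$\theta$ such $\bbP$-names share their pattern on a set in $D$, and have
an average, which is a $\bbP_1$-name. Every such $\bbP_1$-name is an
average. That a condition forces $\dot f<^*\dot g$, or that $\dot A$ is
unbounded, or that $\dot A\cap\dot B$ is bounded, is expressible in
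$\mathbb L_{\theta,\theta}$ with the conditions occurring in the names as
parameters.

Let $\dot f=\langle\dot f_\varepsilon:\varepsilon<\theta\rangle/D$ name a
member of $\Fun$. By the chain condition and $\cf(\mu)>\theta$, there is
one $\alpha<\mu$ such that $\bbP$ forces
$\dot f_\varepsilon<^*\dot g_\alpha$ for all $\varepsilon$. So $\bbP_1$
forces $\dot f<^*\dot g_\alpha$, and the scale is preserved.

Let $p\in\bbP$ force that $\langle\dot A_\alpha:\alpha<\nu\rangle$ lists
a MAD family without repetitions. By \ref{ba}, $\nu\ge\mu>\theta$. Put
$\dot A=\langle\dot A_\varepsilon:\varepsilon<\theta\rangle/D$. For each
$\alpha<\nu$, the condition $p$ forces that
$\dot A_\varepsilon\cap\dot A_\alpha$ is bounded whenever
$\varepsilon\ne\alpha$. So in $\bbP_1$ it forces that $\dot A$ is
unbounded and that every $\dot A\cap\dot A_\alpha$ is bounded.
\end{proof}

\begin{discussion}
1) By \ref{main}, $\ga=\mu$ holds in both models of \ref{ultra}, but with
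different witnesses. A snug sequence of $V^{\bbP}$ is no longer snug in
$V^{\bbP_1}$. The average of its first $\theta$ terms is an upper bound
of those terms and is $<^*e_\theta$.

2) This also shows where the iteration of \cite{Sh700a} stops at
$\omega_1$. Let $\bbP_0=\bbP$ and $\bbP_{n+1}=\bbP_n^\theta/D$. Let
$\dot y_n$ be the average of
$\langle\dot g_\varepsilon:\varepsilon<\theta\rangle$, regarded as a
sequence of $\bbP_n$-names. Each $\dot y_n$ is forced to be above all
these $\dot g_\varepsilon$, so $\dot y_{n+1}<^*\dot y_n$ is forced. By
the proof of \ref{wf}, a forcing notion having all the $\bbP_n$ as
complete subforcings collapses $\aleph_1$. This excludes one method,
whereas Theorem \ref{main} excludes every model of CH.

3) The arguments of \S1 apply to any uncountable regular $\kappa$. We
used $\kappa=\omega_1$ in \ref{labels}, where $\omega$ labels are enough.
Each label then has only finitely many predecessors, so the recursion in
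\ref{many} has no limit stage. We do not know how to keep the ideal
proper at a limit stage.
\end{discussion}

\begin{problem}\label{open}
1) Does CH alone imply $\ga(\omega_1)=\gb(\omega_1)$? By \ref{mad} it
would suffice to prove $\oplus_\gb$.

\noindent 2) Is $\gb(\omega_1)=\gd(\omega_1)<\ga(\omega_1)$ consistent
with the failure of CH?

\noindent 3) Does \ref{main}(1) hold for $\omega_2$ in place of
$\omega_1$, assuming $2^{\aleph_1}=\aleph_2$ in place of CH?
\end{problem}

\end{document}
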